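\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hole}{\square}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{Wilf collapse in classes with finitely many simple permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two patterns are Wilf-equivalent in a permutation class if they are avoided by equally many of its members of each size. The class has a Wilf collapse if the number of equivalence classes of patterns of size $n$ is negligible compared with the number of patterns. Albert and Bouvel discovered such a collapse for Catalan structures, and proposed the separable permutations as the next case. We prove that there is a Wilf collapse in every class of separable permutations, and in every sum-closed, skew-closed or substitution-closed class with finitely many simple permutations, provided only that the enumeration is unbounded. These are instances of one theorem, which covers all classes with finitely many simple permutations outside an explicitly described family. For the class of all separable permutations we show that the collapse is exponential, and that exponentially many Wilf classes remain. We also construct a class of exponential growth with no Wilf collapse.
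\end{abstract}

\section{Introduction}

A \emph{permutation class} $\C$ is a set of permutations closed downwards under pattern containment. Let $c_n$ be the number of its members of size $n$, let $C(x)=\sum_{n\geq 1} c_nx^n$, and let $\rho$ be the radius of convergence of $C$. Two members of $\C$ are \emph{Wilf-equivalent in $\C$} if the subclasses avoiding them have the same enumeration. Writing $w_n$ for the number of Wilf classes of size $n$, one says that $\C$ has a \emph{Wilf collapse} if $w_n=o(c_n)$.

Albert and Bouvel \cite{AB} showed that $w_n=O(2.5^n)$ for the Catalan class $\Av(231)$, where $c_n=4^{n-o(n)}$. They called for a similar study of other well-structured classes, beginning with the separable permutations $\Sep=\Av(2413,3142)$. Since then, Albert and Li \cite{AL} have treated the classes with two basis elements of size three. Albert, Jel\'inek and Opler \cite{AJO} proved a collapse in every class of unbounded enumeration with finitely many sum-indecomposable members. They also proved an exponential collapse in supercritical sum-closed classes with an ``incompatible pair'' (other than the increasing class), and in two further examples \cite{AJO2}. These later results rest on encodings by words in which patterns can be found greedily. Classes whose members are branching trees have, to our knowledge, not been treated beyond $\Av(231)$. The paper \cite{AHP} on separable permutations concerns a different relation, equipopularity. This leaves the question:
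\begin{quote}
\emph{Is the Catalan collapse due to special identities, or is it a general consequence of a recursive tree structure?}
\end{quote}

The natural setting is the family of classes with finitely many simple permutations \cite{AA}. We show that in this family collapse is the rule, with one possible obstruction.

\begin{definition}
\label{de:exceptional}
A class $\C$ is \emph{exceptional} if $\rho<1$ and there exist
\begin{itemize}
\item a simple permutation $\alpha$ with a point $p$ that is the middle of an occurrence of $123$ (respectively $321$), and
\item a sum-closed (respectively skew-closed) class $\LL$ whose generating function diverges at $\rho$,
\end{itemize}
such that inflating $p$ by any member of $\LL$ gives a member of $\C$.
\end{definition}

\begin{theorem}
\label{th:main}
Let $\C$ be a class with finitely many simple permutations and unbounded enumeration. If $\C$ is not exceptional, then it has a Wilf collapse.
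\end{theorem}

\begin{corollary}
\label{co:main}
A class $\C$ with unbounded enumeration has a Wilf collapse in each of the following cases:
\begin{enumerate}
\item[(a)] $\C$ consists of separable permutations;
\item[(b)] $\C$ has finitely many simple permutations and is sum-closed, skew-closed or substitution-closed;
\item[(c)] $\C$ has finitely many simple permutations and the generating function of its sum-indecomposable members converges at $\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) the only simple permutations available are $12$ and $21$. The inflations in Definition~\ref{de:exceptional} are sum-indecomposable, which gives (c). In a sum-closed class $C=I/(1-I)$, where $I$ counts the sum-indecomposable members, so $I(\rho)\leq 1$ and (c) applies. Skew-closed classes are symmetric, and an infinite substitution-closed class is sum-closed or skew-closed.
\end{proof}

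Case (c) contains the theorem of \cite{AJO} on classes with finitely many sum-indecomposables. Case (a) contains the existence of the collapses in \cite{AB,AL}, though not their rates. No symmetry of $\C$ is assumed.

The proof has two halves. If $C(\rho)<\infty$, a typical pattern consists of one very large interval inside a small context, and we show that this interval can change places with a sibling. If $C(\rho)=\infty$, the tree of a typical pattern has a bounded number of long paths. We show that these have no choice about where to embed, and that pieces of them can then be reordered. The division resembles the one between branching and linear specifications in \cite{BBFGMP}. The first move is inspired by the commutation of atoms in \cite{AB}, and the second by the incompatible factorisations of \cite{AJO,AJO2}.

Sections~\ref{sec:contexts} and~\ref{sec:counting} set up the language and the estimates, and Section~\ref{sec:proof} proves Theorem~\ref{th:main}. In Section~\ref{sec:examples} we show that $2^{n-O(\sqrt n)}\leq w_n\leq O(4.42^n)$ for $\Sep$, whose growth rate is about $5.83$, and we construct a class with no collapse. Section~\ref{sec:conclusion} describes what remains open.

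\section{Contexts, profiles and parse trees}
\label{sec:contexts}

Permutations are non-empty unless stated otherwise, and $\leq$ denotes containment. An \emph{interval} is a set of points contiguous in both position and value. A permutation of size at least two is \emph{simple} if its only intervals are single points and the whole. The \emph{inflation} $\alpha[\tau_1,\dots,\tau_r]$ replaces the points of $\alpha$ by intervals $\tau_i$, called blocks. The inflations of $12$ and $21$ are the sum $\oplus$ and the skew sum $\ominus$. The sum-indecomposable parts of a permutation are its \emph{summands}.

An interval is \emph{strong} if it is nested with or disjoint from every other interval. We use the standard substitution decomposition (see \cite{AA}). The strong intervals form a tree. The children of a strong interval other than a point are its summands, its skew summands, or the blocks of an inflation of a simple permutation of size at least four. Accordingly its \emph{root type} is $12$, $21$, or that simple permutation. Any other interval is a union of consecutive children of a strong interval of root type $12$ or $21$.

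Given an occurrence of $\pi$ in $\tau$, the \emph{trace} of an interval of $\tau$ is the set of points of $\pi$ lying in it. A non-empty trace is an interval of $\pi$.

A \emph{context} is a permutation with a distinguished point $\hole$, its hole. Its size is the number of other points. We write $X\gamma$ and $XY$ for the results of inflating the hole of $X$ by a permutation $\gamma$ or a context $Y$. Containment of contexts must match hole to hole. Taking traces shows that
\begin{equation}
\label{eq:split}
X\leq Y_1Y_2 \iff X=X_1X_2 \text{ for some } X_1\leq Y_1,\ X_2\leq Y_2 .
\end{equation}

A \emph{sum layer} is a context $\lambda\oplus\hole\oplus\mu$, where one of $\lambda,\mu$ may be empty. \emph{Skew layers} are defined likewise. A \emph{simple layer} is an inflation of a simple permutation of size at least four with the hole as one block. Following the strong intervals around the hole writes each context uniquely as a product of layers, with no two sum layers or two skew layers adjacent.

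The \emph{letters} are the simple layers, the contexts $a\oplus\hole$ and $\hole\oplus a$ with $a$ sum-indecomposable, and their skew analogues. Thus factorisation into letters is unique, except that $a\oplus\hole$ commutes with $\hole\oplus a'$, and likewise for $\ominus$.

A context is \emph{mixed} if its hole forms an inversion with some point and a non-inversion with another. Equivalently, it is non-trivial and is not a single sum or skew layer. In a permutation $KG^m\gamma$, the set of points contributed by one factor $G$ is called a \emph{copy}.

\begin{observation}
\label{ob:copies}
Let $I$ be an interval of $KG^m\gamma$, where $G$ is mixed.
\begin{enumerate}
\item[(a)] $I$ meets at most two copies without containing them. This also holds if $G=g\oplus\hole$ or $G=g\ominus\hole$.
\item[(b)] If $I$ meets three copies then it contains $\gamma$.
\item[(c)] If $I$ meets both $K$ and $\gamma$ then it meets every copy.
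\end{enumerate}
\end{observation}

To see this, regard any point of $\gamma$ as a hole. An interval either lies within one layer, or consists of part of one layer and everything inside that layer. A layer meets at most two copies, and no copy fits in a sum or skew layer. The last sentence of (a) holds because those copies occupy consecutive ranges of positions.

\medskip

From now until the end of Section~\ref{sec:proof}, $\C$ is an infinite class whose simple permutations have size at most $k$, where $k\geq 2$. Such a class has a finite basis \cite{AA}. Let $b$ be the largest size of a basis element. The \emph{profile} of a permutation is the set of its patterns of size at most $b$, and it decides membership of $\C$. For the profile $Q$ of a member of $\C$, let $\D_Q\subseteq\C$ be the class of permutations whose profile is contained in $Q$.

For any $m$, the patterns of size at most $m$ in $X\gamma$ depend only on the subcontexts of $X$ and the patterns of $\gamma$ of size at most $m$, and the dependence is monotone. We say that $X$ \emph{preserves} $Q$ if $X\gamma$ has profile $Q$ whenever $\gamma$ does. The contexts preserving $Q$ are closed under products and under containment.

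The following grammar is a version of the ones in \cite{AA,BHV}. A permutation of size at least two is uniquely $\alpha[\tau_1,\dots,\tau_r]$ with $\alpha$ simple, if we require $\tau_1$ to be sum-indecomposable when $\alpha=12$ and skew-indecomposable when $\alpha=21$. Iterating gives its \emph{parse tree}, and ``node'' will always refer to this tree. The \emph{state} of a node is its profile together with the indecomposability constraint, if any, imposed by its parent. The \emph{members} of a state $q$ are the permutations that have its profile and obey its constraint. Their generating functions $F_q=\sum f_{q,n}x^n$ solve a finite proper polynomial system, and so are algebraic.

A \emph{step} from $q$ to $q'$ is a context obtained from a member of $q$ by contracting a child node of state $q'$ to a hole. The other children are its \emph{side children}. A \emph{walk} is a sequence of consecutive steps. We identify a walk between given states with the product of its steps, from which the steps can be recovered by parsing.

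By a \emph{component} we mean a strongly connected component of the graph of states that contains at least one step. All its states have the same profile. For a component $S$, let $\X_S$ be the set of contexts contained in some walk in $S$. It is a monoid, since any two such walks can be joined.

\begin{lemma}
\label{le:components}
A component $S$ of profile $Q$ is of one of two kinds.
\begin{itemize}
\item \emph{Straight:} $S$ is one unconstrained state. Its non-trivial walks are the contexts $\lambda\oplus\hole$ with $\lambda$ in a sum-closed class $\LL$, or the skew analogue holds.
\item \emph{Mixed:} $S$ has mixed closed walks, and it is the only such component of profile $Q$. The monoid $\X_S$ consists of all contexts preserving $Q$. If $U,U'$ are mixed walks in $S$ and $X\in\X_S$, then $UXU'$ is a walk from the start of $U$ to the end of $U'$.
\end{itemize}
\end{lemma}

\begin{proof}
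If no closed walk is mixed, we may assume that all steps are sum layers. A step $\hole\oplus\mu$ cannot be followed by a sum layer. So all steps have the form $a\oplus\hole$ and end in the unconstrained state. Take $\LL$ to be the set of $\lambda$ for which $\lambda\oplus\hole$ preserves $Q$.

Now let $U,U'$ be any mixed walks among states of profile $Q$, and let $X$ preserve $Q$. Then $UXU'$ has the root type of $U$, so it obeys the initial constraint of $U$. It has the innermost layer of $U'$, so it imposes the same constraint on its hole. Hence it is a walk as claimed, and the other assertions follow.
\end{proof}

Complementation exchanges $\oplus$ and $\ominus$ and respects all these definitions. We therefore write arguments about straight components for sums only.

\section{Counting permutations and walks}
\label{sec:counting}

We need one analytic fact \cite[Theorem VII.8]{FS}. If $\sum a_nx^n$ is algebraic, is not a polynomial, and has radius of convergence $r$, then
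\[
a_n=r^{-n}n^{\theta}\Bigl(\sum_i \kappa_i\omega_i^n+o(1)\Bigr)
\]
for some $\theta$, some non-zero constants $\kappa_i$, and finitely many distinct $\omega_i$ of modulus one. Since Vandermonde matrices are invertible, it follows that
\begin{equation}
\label{eq:algebraic}
\begin{gathered}
a_n=O(r^{-n}n^\theta), \text{ and}\\
|a_n|\asymp r^{-n}n^\theta \text{ on a set of integers with bounded gaps.}
\end{gathered}
\end{equation}

\begin{lemma}
\label{le:asymptotics}
We have $c_n\asymp\rho^{-n}n^\theta$ for some $\theta$. Each state $q$ satisfies either $f_{q,n}\asymp c_n$, in which case we call it \emph{dominant}, or $f_{q,n}=o(c_n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:algebraic} it suffices to show that $f_{q,n}=O(f_{q,n+1})$ for large $n$.

There is an $\ell$ such that every $t\in\C$ of size at least $\ell$ has two nested non-root nodes $X\gamma$ and $\gamma$ of equal profile. Replace $\gamma$ by $X'\gamma$, where $X'\leq X$ has size one. The result $t^+$ has one more point, and the same profile and root type as $t$.

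Given a member of $q$ of size $n\geq\ell$, take the leftmost of its minimal nodes $t$ of size at least $\ell$, and replace $t$ by $t^+$. Note that $|t|\leq k\ell$. In the new permutation, the leftmost minimal node of size at least $\ell$ lies within $t^+$. So this map has fibres of bounded size.
\end{proof}

Let $X_S(x)$ be the generating function of $\X_S$. It converges for $0<x<\rho$, because its $n$th coefficient is at most $(n+1)c_{n+1}$. By Lemma~\ref{le:components}, the generating function of the walks between any two given states of $S$ is $\asymp X_S(x)$ as $x\to\rho$.

Let $R_p$ count the first-return walks at a state $p\in S$. Since $1/(1-R_p)$ counts closed walks, and so converges below $\rho$,
\begin{equation}
\label{eq:return}
R_p(\rho)\leq 1 .
\end{equation}

\begin{lemma}
\label{le:avoid}
Let $H$ be a non-trivial closed walk in $S$. The generating function of the walks in $S$ that never traverse $H$ is bounded coefficientwise by an algebraic series that converges at $\rho$.
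\end{lemma}

\begin{proof}
Let $H$ consist of $h$ first returns at $p$. Cut a walk at its visits to $p$, and group the first returns in batches of $h$. Sequences of batches other than $H$ are counted by $1/(1-R_p^h+x^{|H|})$, which is finite at $\rho$ by \eqref{eq:return}. Boundedly many pieces remain. Each extends to a first return by adding fixed walks, so their generating functions are also finite at $\rho$. All these series are rational in $x$ and the $F_q$.
\end{proof}

\begin{lemma}
\label{le:plant}
Let $S$ have profile $Q$, suppose that $X_S(\rho)=\infty$, and let $\sigma$ be a permutation. Either the generating function of the set $\{X\sigma: X\in\X_S\}$ diverges at $\rho$, or some $X\in\X_S$ has $\sigma$ as an interval away from its hole. In the second case $\sigma\in\D_Q$.
\end{lemma}

\begin{proof}
If the map $X\mapsto X\sigma$ is at most $|\sigma|$-to-one, the first alternative holds. Otherwise some permutation equals both $X\sigma$ and $X'\sigma$, with the two intervals $\sigma$ disjoint. This gives the second alternative. Then $\sigma\in\D_Q$ because $X$ preserves $Q$.
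\end{proof}

\section{Large Wilf classes}
\label{sec:proof}

To prove Theorem~\ref{th:main} we show that, for each fixed $m$, all but $o(c_n)$ members of $\C$ of size $n$ lie in Wilf classes with at least $m$ elements. This gives $w_n\leq c_n/m+o(c_n)$ for every $m$.

\subsection{The convergent case}

Suppose that $C(\rho)<\infty$. A state from which a dominant state can be reached is dominant. Call a component \emph{final} if its states are dominant and no dominant state outside it can be reached from it.

\begin{lemma}
\label{le:giant}
Every final component $S$ is mixed and has $X_S(\rho)=\infty$. Fix a closed walk $H_S$ in each. Then all but $o(c_n)$ members of $\C$ of size $n$ have the form $K_0H_S\gamma$ for some final $S$, where $|\gamma|>n/2$, $\gamma$ has the profile $Q$ of $S$, and $\gamma$ contains every member of $\D_Q$ of size at most $|K_0H_S|$.
\end{lemma}

\begin{proof}
Take a uniformly random member of size $n$ of a dominant state $q$. Descend its parse tree, always moving to a largest child. Let $s_j$ be the number of steps of size $j$. Then $\sum s_j\rho^j<\infty$, because $C(\rho)<\infty$. A largest child has size at least $n/k$. So by Lemma~\ref{le:asymptotics} the first step has size greater than $\ell$ with probability $O(\sum_{j>\ell}s_j\rho^j)$, uniformly in $n$.

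For a fixed walk $Y$ from $q$ to $q'$ and large $n$, the descent begins with $Y$ with probability $f_{q',n-|Y|}/f_{q,n}$. The node reached is then uniform among the members of $q'$ of its size. This probability is $o(1)$ if $q'$ is not dominant. Otherwise it eventually lies between two positive multiples of $\rho^{|Y|}$, with constants independent of $Y$.

Consequently, for fixed $d$, the total size of the first $d$ steps is bounded in probability, and with probability tending to one they visit only dominant states. In particular a final component can be reached from every dominant state. If $q$ lies in a final component $S$, then the sum of $\rho^{|Y|}$ over the $d$-step walks in $S$ from $q$ is bounded below independently of $d$. Hence $X_S(\rho)=\infty$. A straight component has $X_S\leq 1+C$, so $S$ is mixed.

Now let $\varepsilon>0$. The root of a random member of $\C$ is dominant with probability tending to one. From any dominant state, the descent has probability bounded away from zero of traversing some $H_S$ within a bounded number of steps. Repeating this trial, we find an $\ell$ such that for large $n$, with probability at least $1-\varepsilon$, the descent begins with some $K_0H_S$ of size at most $\ell$.

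By Lemma~\ref{le:plant}, each member of $\D_Q$ occurs in a member of $\X_S$. So there is a closed walk in $S$ containing all members of $\D_Q$ of size at most $\ell$. By the same repeated trials, the descent goes on to traverse this walk with probability at least $1-\varepsilon$.
\end{proof}

Fix a final component $S$ of profile $Q$. Put $\D=\D_Q$, and call a permutation \emph{full} if its profile is $Q$. Let $G$ be a mixed closed walk in $S$ containing every member of $\X_S$ of size at most $b$. If $G\sigma\in\C$, then $X\sigma\in\C$ for all $X\in\X_S$. Lemma~\ref{le:plant} therefore gives
\begin{equation}
\label{eq:residual}
G\sigma\in\C\implies\sigma\in\D .
\end{equation}

Call a simple permutation \emph{branching} if some inflation of it with two full blocks lies in $\D$. Applying Lemma~\ref{le:plant} to a full $\sigma$ shows that $12$ or $21$ is branching. Let $\alpha$ be a branching permutation of greatest size. If this size is two, we may assume that $\alpha=12$, and then $\D$ is sum-closed.

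Fix two points of $\alpha$ that witness branching. Write $\alpha\langle\delta,\delta'\rangle$ for the result of inflating just these two, by $\delta$ and $\delta'$. It is full whenever $\delta$ and $\delta'$ are. Choose a skew layer $v\in\X_S$ of size one and a full permutation $\gamma_0$, and put
\[
\delta'=vG^{2k+1}\gamma_0,\qquad
J=G^{2k+2}\,v\;\alpha\langle\hole,\delta'\rangle\;vG^{2k+1}.
\]
By Lemma~\ref{le:components}, $J$ is a closed walk in $S$.

\begin{proposition}
\label{pr:swap}
Let $K_1J\gamma\in\C$, where $\gamma$ is full and contains every member of $\D$ of size at most $|K_1J|$. Put
\[
K=K_1G^{2k+2}v,\quad \delta=vG^{2k+1}\gamma,\quad
\beta=\alpha\langle\delta,\delta'\rangle,\quad \beta'=\alpha\langle\delta',\delta\rangle .
\]
Then $K\beta=K_1J\gamma$ is Wilf-equivalent in $\C$ to $K\beta'$.
\end{proposition}

\begin{proof}
Both $\beta$ and $\beta'$ are full, so $K\beta'\in\C$. In this proof ``child'' refers to the tree of strong intervals. The first two steps apply equally to $\beta'$.

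\emph{Step 1: occurrences of $\beta$.} Suppose that $t\in\D$ has an occurrence of $\beta$ that lies in no single child. The trace of each child is a proper interval of $\beta$, and so lies in one block. For $\alpha=12$ this uses the fact that $\delta$ and $\delta'$ are sum-indecomposable.

Suppose that the root type $\alpha'$ of $t$ has size at least four. There are at most $k$ children, so one of them meets three of the $2k+1$ copies of $G$ in $\delta$. By Observation~\ref{ob:copies}(b) it contains $\gamma$, and so it is full. Similarly another child contains $\gamma_0$. Thus $\alpha'$ is branching, and $|\alpha'|\leq|\alpha|$. As no child meets two blocks, $\alpha'=\alpha$ and each block of $\beta$ lies in the corresponding child.

If instead $t$ is a sum or a skew sum, then so is $\beta$. In that case $\alpha=12$, and $\delta$ and $\delta'$ lie in two different summands of $t$.

\emph{Step 2: occurrences of $K\beta$.} Take an occurrence of $K\beta$ in $\tau\in\C$. Let $t$ be the smallest strong interval containing $\beta$, and let $I$ be its trace. We can split $t$ into at most $k$ intervals, none of which contains all of $\beta$. If $I$ met $K_1G$, it would meet the following $2k+1$ copies of $G$, by Observation~\ref{ob:copies}(c). One of the pieces would then contain $\beta$, by part (b). So $I$ misses $K_1G$. Hence $Gt\leq\tau$, and $t\in\D$ by \eqref{eq:residual}. Step 1 now applies.

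We claim that $I=\beta$. If $|\alpha|\geq4$, each point of $\alpha$ lies between two others in position or in value. A further point in any child of $t$ would then separate two points of the interval $\beta$, which is impossible. If $\alpha=12$, recall that $K$ ends in a skew layer. Any larger interval $I$ then has a point forming an inversion with every point of $\beta$. This would put $\delta$ and $\delta'$ in the same summand of $t$, and the claim follows.

Let $\B$ be the set of members of $\D$ that contain $\beta$ but have no child containing it. We may shrink $t$ to a minimal strong interval inside it that contains the pattern $\beta$, which only enlarges its context. Therefore:
\begin{quote}
$\tau\in\C$ contains $K\beta$ if and only if $\tau=K't$ for a strong interval $t\in\B$ and a context $K'\geq K$.
\end{quote}
Call such an interval $t$ \emph{good}. Define $\B'$ from $\beta'$ in the same way.

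\emph{Step 3: inclusion--exclusion.} All members of $\B\cup\B'$ are full and have root type $\alpha$. They lie in $\D$ and contain $\gamma$, so they also have the same patterns of size at most $|K|$.

The good intervals of $\tau$ are pairwise disjoint, by minimality. Mark $j\geq1$ of them and contract each to a point. If we inflate these points by any other members of $\B\cup\B'$, we stay in $\C$, the $j$ intervals stay strong, and each still has a context containing $K$. So there is a series $\Phi_j(x)$, the same for $\beta$ and $\beta'$, that counts the contracted objects by their unmarked points. The members of $\C$ containing $K\beta$ are counted by
\[
\sum_{j\geq1}(-1)^{j-1}\Phi_j(x)B(x)^j ,
\]
where $B$ is the generating function of $\B$. The same formula with $B'$ counts those containing $K\beta'$.

\emph{Step 4: $B=B'$.} Suppose that the coefficients agree below degree $n$. Repeat Step 3 with $K$ trivial, and with $\C$ replaced by the members of $\D$ of one root type. This shows that, for each root type and each size below $n$, equally many members of $\D$ contain $\beta$ and $\beta'$. All of these are full, and contain both $\delta$ and $\delta'$.

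Hence, in sizes below $n$, there is a bijection from the members of $\D$ avoiding $\beta$ to those avoiding $\beta'$ that preserves size, profile, root type, containment of $\delta$, and containment of $\delta'$. Apply it to every child of a member of $\B$ of size $n$. Then exchange the two distinguished children if $|\alpha|\geq4$, or reverse the order of the summands if $\alpha=12$. The result lies in $\D$, since the exchanged children are both full or $\D$ is sum-closed. By Step 1, this is a bijection onto the members of $\B'$ of size $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} when $C(\rho)<\infty$]
Apply Lemma~\ref{le:giant} with $H_S=J^m$. For $\pi=K_0J^m\gamma$, Proposition~\ref{pr:swap} applies at each of the $m$ factors $J$. The $m$ resulting permutations are distinct. Indeed, in the $i$th of them the chain of strong intervals of size greater than $n/2$, read from the root, first departs from that of $\pi$ in the $i$th factor.
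\end{proof}

\subsection{The divergent case: rigidity}

Suppose now that $C(\rho)=\infty$. A state $q$, or a node in that state, is \emph{heavy} if $F_q(\rho)=\infty$. The parent of a heavy node is heavy. A step within a component has no heavy side child, since varying that child would contradict \eqref{eq:return}.

The heavy nodes of a parse tree therefore split into \emph{segments}: maximal downward paths that stay in one strongly connected component of the graph of states. The heavy nodes branch only at the bottoms of segments, so the number of segments is bounded. A heavy component $S$ with $X_S(\rho)=\infty$ is called \emph{critical}, as are its segments.

The \emph{skeleton} of a permutation records its root state, the tree of its segments, their top and bottom states, and the simple permutation and child states at each bottom node. There are finitely many skeletons. A permutation with a given skeleton is obtained by choosing independently a walk for each segment and a member for each of the remaining non-heavy states. So the generating function of a skeleton is algebraic, and as $x\to\rho$ it is
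\begin{equation}
\label{eq:skeleton}
\asymp\prod X_S(x),
\end{equation}
with one factor for each critical segment. The skeleton is \emph{leading} if this is $\asymp C(x)$. Otherwise it is $o(C(x))$. A leading skeleton has at least one critical segment.

\begin{lemma}
\label{le:typical}
Fix a closed walk $H_S$ in each critical component. All but $o(c_n)$ members of $\C$ of size $n$ have a leading skeleton in which every critical segment traverses its $H_S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:avoid} and \eqref{eq:skeleton}, the remaining members are bounded coefficientwise by an algebraic series $E=\sum e_nx^n$ with $E(x)=o(C(x))$. Suppose that $e_n\neq o(c_n)$. By \eqref{eq:algebraic} and Lemma~\ref{le:asymptotics}, $e_n/c_n$ is then bounded below on a set with bounded gaps. As $c_n\asymp c_{n+1}$, this contradicts $E(x)=o(C(x))$.
\end{proof}

The \emph{mirror} of $\lambda\oplus\hole$ is $\hole\oplus\lambda$.

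\begin{lemma}
\label{le:maximal}
Let $S$ be critical and let $T$ be any component. If $\X_S\subseteq\X_T$, then $\X_S=\X_T$. If $S$ is straight, then $\X_T$ does not contain the mirror of $\X_S$.
\end{lemma}

\begin{proof}
The mirror of $\X_S$ never equals $\X_T$. So if either statement fails, $\X_T$ properly contains a monoid $\X$ which is $\X_S$ or its mirror. Choose a letter $z\in\X_T\setminus\X$.

If $S$ is straight, we can choose $z$ to commute with no letter of $\X$, by taking a skew letter when $T$ is mixed. Put $Z=z$. If $S$ is mixed, put $Z=vzv$, where $v\in\X$ is a skew letter if $z$ is a sum letter, and a sum letter otherwise.

In a product $ZX_1ZX_2\cdots ZX_j$ with all $X_i\in\X$, no letter can be commuted past an occurrence of $z$. So the product determines the $X_i$. It follows that $\sum_j(x^{|Z|}X_S(x))^j\leq X_T(x)<\infty$ for $x<\rho$, which contradicts $X_S(\rho)=\infty$.
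\end{proof}

There are finitely many components. So in each critical $S$ we can choose a non-trivial closed walk $G_S$, mixed if $S$ is, with these properties:
\begin{itemize}
\item $G_S\in\X_T$ only if $\X_T=\X_S$;
\item if $S$ is straight, the mirror of $G_S$ lies in no $\X_T$;
\item $G_S$ has a point to the left of its hole if some member of $\X_S$ does.
\end{itemize}

Consider an occurrence of $G_S^M\gamma$ in $\tau\in\C$, where $\gamma$ has the profile of $S$. A segment of $\tau$ \emph{carries} a copy of $G_S$ if it has nodes $t\supset t'$ such that the copy lies in $t\setminus t'$ and, when $S$ is mixed, $\gamma$ lies in $t'$.

\begin{lemma}
\label{le:capture}
There is an $M$, depending only on $\C$, such that in every such occurrence some copy is carried by a critical segment with monoid $\X_S$. When $S$ is straight, $\gamma$ may be omitted.
\end{lemma}

\begin{proof}
Descend the parse tree of $\tau$, always moving to a child that contains the most whole copies. By Observation~\ref{ob:copies}(a), a node containing $j$ copies has a child containing at least $(j-2k)/k$. So, for large $M$, this count drops as many times as we please before it falls below three.

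The descent changes strongly connected component boundedly often. Hence it has a stretch from $t$ to $t'$, inside one component $T$, along which the count falls by at least three and remains at least three. By Observation~\ref{ob:copies}(a) again, some copy lies in $t\setminus t'$.

Suppose that $S$ is straight. As $t'$ contains another copy, $G_S$ or its mirror lies in $\X_T$. So $\X_T=\X_S$. The state of $T$ has the members $\lambda\oplus t'$ for all $\lambda\in\LL$, so it is heavy.

Suppose that $S$ is mixed. Then $t'$ contains $\gamma$ by Observation~\ref{ob:copies}(b), so $G_S\in\X_T$ and again $\X_T=\X_S$. The profile of $T$ contains that of $S$. If they are equal, then $T=S$ by Lemma~\ref{le:components}. If not, Lemma~\ref{le:plant} shows that the generating function of $\{Xt':X\in\X_S\}$ diverges at $\rho$. Prefixing a mixed closed walk of $T$ turns these permutations into members of one state of $T$, so $T$ is heavy.
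\end{proof}

Let $S$ be straight and critical, with $G_S=g\oplus\hole$. Then the sum of $M$ copies of $g$ lies in no sum-indecomposable $a\in\LL$. Otherwise Lemma~\ref{le:capture} would give a heavy node strictly inside $a$, and the step $a\oplus\hole$ would have a heavy side child. Replacing $G_S$ by $G_S^M$, which keeps the three properties above, we may assume that
\begin{equation}
\label{eq:wide}
g \text{ is contained in no sum-indecomposable member of } \LL .
\end{equation}

We now order the critical segments of a permutation. Traverse its parse tree depth first, from left to right. If the monoid of a segment has contexts with points to the left of the hole, list the segment when its top node is entered. Its \emph{zone} is then the set of points of its walk to the left of the hole. Otherwise list it when its top node is left, and take as its zone the points to the right of the hole. This order depends only on the skeleton. Since side children are not heavy, the zones are disjoint ranges of positions and appear in the listed order.

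\begin{proposition}
\label{pr:rigid}
Let $\pi$ have a leading skeleton in which each critical segment traverses its $G_S^M$, and let $\pi\leq\tau\in\C$. Then $\pi$ and $\tau$ have equally many critical segments, and their $j$th critical segments have the same monoid. In every occurrence, each traversal of $G_S^M$ in the $j$th critical segment of $\pi$ has a copy carried by the $j$th critical segment of $\tau$.
\end{proposition}

\begin{proof}
Fix an occurrence, and choose any one traversal in each critical segment of $\pi$. Lemma~\ref{le:capture} assigns to each of these segments a critical segment of $\tau$ with the same monoid. We show that this assignment is injective. Suppose that one segment of $\tau$, with monoid $\X$, carries copies from two of the chosen traversals.

Suppose that the segments are mixed. For each traversal $G_S^M\gamma$, the trace of the corresponding node $t'$ contains $\gamma$ and misses a copy. By Observation~\ref{ob:copies}(c) it lies within $G_S^M\gamma$, so it has the profile of $S$. The two traces are nested and differ by a context in $\X$, so their profiles are equal. By Lemma~\ref{le:components}, the two traversals are in the same component. Their top nodes intersect, and hence are nested. So they lie in one segment.

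Suppose that the segments are straight. The side children of the segment of $\tau$ form an interval belonging to $\LL$. Its trace $I$ belongs to $\LL$ and contains both copies. By \eqref{eq:wide}, neither copy lies in a single summand of $I$, so each is a union of summands of $I$. Thus the two copies belong to the same sum in $\pi$, and all summands between them are in $\LL$. Again they lie in one segment.

The product \eqref{eq:skeleton} for $\tau$ therefore includes all the factors for $\pi$, and these already give order $C(x)$. A further unbounded factor is impossible, so the assignment is a bijection. Each carried copy has a point in the zone of its segment of $\pi$, and this point lies in the zone of the carrying segment. So the bijection preserves order.
\end{proof}

\subsection{The divergent case: bijections}

\begin{proof}[Proof of Theorem~\ref{th:main} when $\rho=1$]
A monoid with two non-commuting letters grows exponentially. So every component is straight with $\LL$ monotone, and $X_S=1/(1-x)$. As $c_n\asymp n^\theta$ is unbounded, every leading skeleton has at least two critical segments. By Lemma~\ref{le:typical} we may suppose that $\pi$ has a leading skeleton, and that each critical segment has at least $|G_S^M|+m$ steps.

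Obtain $\pi'$ by adding a step to the first critical segment and removing one from the second. Do the same to any $\tau\in\C$ containing $\pi$. By Proposition~\ref{pr:rigid}, each of the two monotone runs being changed in $\tau$ contains a point of the corresponding run of $\pi$. Doubling this point in the first run, and deleting it in the second, gives an occurrence of $\pi'$ in the new permutation. The same argument works in reverse, so $\pi$ and $\pi'$ are Wilf-equivalent. The move can be repeated $m$ times.
\end{proof}

It remains to treat $\rho<1$ and $C(\rho)=\infty$, with $\C$ not exceptional. For a critical $S$, choose letters $u,v\in\X_S$ as follows.
\begin{enumerate}
\item[(i)] If $\X_S$ contains simple layers, let $u$ be one whose simple permutation is as large as possible and whose blocks are single points. Let $v$ have size one.
\item[(ii)] If $S$ is mixed but $\X_S$ has no simple layers, let $u$ be a sum letter and $v$ a skew letter, both of size one.
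\item[(iii)] If $S$ is straight, let $u=a\oplus\hole$ and $v=a'\oplus\hole$, where $a\oplus a'$ lies in no sum-indecomposable member of $\LL$.
\end{enumerate}
The pair in (iii) is an incompatible pair in the sense of \cite{AJO}. One exists, since otherwise induction on the number of summands would contradict \eqref{eq:wide}.

Let $w=v$ if $u\neq v$. Otherwise let $w$ be any other letter of $\X_S$, which exists because $X_S(\rho)=\infty$ and $\rho<1$. Put $G=G_S$ and
\[
Z_0=Z_1=vu,\qquad Z_2=vwu,
\]
\[
J=G^Mu\,Z_0Z_1Z_2\,vG^M,\qquad J'=G^Mu\,Z_0Z_2Z_1\,vG^M .
\]
By Lemma~\ref{le:components}, $J$ and $J'$ are closed walks at the same state. They have equal size. They are distinct, since $u\neq w$ and no two distinct letters among $u,v,w$ commute.

\begin{proposition}
\label{pr:commute}
Let $\pi=KJ\gamma$ be as in Proposition~\ref{pr:rigid}, with $J$ traversed by its first critical segment. Then $\pi$ is Wilf-equivalent in $\C$ to $\pi'=KJ'\gamma$.
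\end{proposition}

\begin{proof}
Proposition~\ref{pr:rigid} applies to both $\pi$ and $\pi'$. So any member of $\C$ containing either has the form $\tau=K'Y\tau'$, where $Y$ is the walk of its first critical segment, and that segment has monoid $\X_S$. Fix the skeleton, $K'$ and $\tau'$, and let $Y$ vary.

We claim that $\pi\leq\tau$ if and only if $Y$ splits into walks
\begin{equation}
\label{eq:factor}
Y=Y_-\,Y_0\,Y_1\,Y_2\,Y_+,\qquad Z_i\leq Y_i\quad(i=0,1,2),
\end{equation}
where $Y_-$ and $Y_+$ each satisfy a separate containment condition. Moreover these two conditions are the same for $\pi'$.

\emph{The claim in cases (i) and (ii).} The conditions are $KG^Mu\leq K'Y_-$ and $vG^M\gamma\leq Y_+\tau'$, and they are clearly sufficient.

Conversely, take an occurrence of $\pi$, and let $I_0\supseteq I_1\supseteq\cdots$ be the traces of the nodes along $Y$. Apply Proposition~\ref{pr:rigid} to both powers of $G$ in $J$. Some $I_r$ contains everything inside the first power. By Observation~\ref{ob:copies}(c), some later $I_s$ contains $\gamma$ and lies within $G^M\gamma$. For $r\leq i<s$ we have $I_i=X_iI_{i+1}$, with $X_i$ contained in a step of $Y$.

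Consider one of the four boundaries in $u\,|\,Z_0\,|\,Z_1\,|\,Z_2\,|\,v$. It has $u$ on the outside and $v$ on the inside. We must show that the part $P$ of $\pi$ inside it is one of the $I_i$.

In case (i), this $u$ is a letter of some $X_i$. By maximality, the step containing $X_i$ has the same simple permutation as $u$. So $X_i$ meets all its blocks and is a single letter. Thus $X_i=u$ and $P=I_{i+1}$.

In case (ii), $P$ is a skew sum forming a summand of a sum. It is therefore strong, and comparable with each of $I_r,\dots,I_s$. If $I_i\supsetneq P\supsetneq I_{i+1}$, then $X_i$ would be mixed. But no step is mixed in this case.

\emph{The claim in case (iii).} Write
\[
\pi=K_0(\lambda\oplus z\oplus\mu),\qquad \tau=K''y,
\]
where $Z_0Z_1Z_2=z\oplus\hole$, $Y=y\oplus\hole$, and $K_0$ does not end in a sum layer. Call a pair $(\lambda_1,\mu_1)$ \emph{admissible} if $\lambda=\lambda_1\oplus\lambda_2$ and $\mu=\mu_2\oplus\mu_1$, with empty parts allowed, and
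\[
K_0(\lambda_1\oplus\hole\oplus\mu_1)\leq K'' .
\]

In any occurrence of $\pi$, the trace of $y$ belongs to $\LL$. By Proposition~\ref{pr:rigid} it contains copies of $g$ on both sides of $z$. By \eqref{eq:wide} it therefore equals $\lambda_2\oplus z\oplus\mu_2$ for some admissible pair. By the choice of $a$ and $a'$, no summand of $y$ straddles one of the four boundaries. So $\pi\leq\tau$ if and only if \eqref{eq:factor} holds with $\lambda_2\oplus\hole\leq Y_-$ and $\mu_2\oplus\hole\leq Y_+$ for some admissible pair.

To separate these conditions, it suffices to show that if $(\lambda_1,\mu_1)$ and $(\lambda_1',\mu_1')$ are admissible, then so are $(\lambda_1,\mu_1')$ and $(\lambda_1',\mu_1)$. For then, if there are any admissible pairs, we may always use the largest. This is clear when $K_0$ is trivial.

Otherwise take an occurrence witnessing admissibility, and consider the innermost layer $\Lambda$ of $K''$ that holds a point of $K_0$. The trace of $\Lambda$ together with everything inside it properly contains the strong interval $\lambda_1\oplus\hole\oplus\mu_1$. So $\lambda_1$ and $\mu_1$ lie in or inside $\Lambda$. Also $\Lambda$ holds a point of $K_0$ forming an inversion with the hole, so it is a skew or simple layer.

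Such a layer cannot have points both south-west and north-east of the hole. For a simple layer this is because $K''\LL\subseteq\C$ and $\C$ is not exceptional. Now compare two witnessing occurrences. If their layers $\Lambda$ differ, both side parts of the inner occurrence lie strictly inside the outer $\Lambda$, and either can be substituted into the outer occurrence. If the layers agree, then on one side of the hole both parts lie strictly inside $\Lambda$, and these can be exchanged. This proves the claim.

\emph{The bijection.} Every condition in \eqref{eq:factor} persists when its factor is extended. So we may choose $Y_-,Y_0,Y_1,Y_2$ in turn as short as possible, and this makes the factorisation unique. By \eqref{eq:split}, the last step of a shortest walk containing $Z_i$ contains $u$.

That step is a simple layer in case (i). In case (ii) it is a sum step with its points on the same side of the hole as the point of $u$. In case (iii) there is only one state. In every case, $Y_0$, $Y_1$ and $Y_2$ therefore end in the same state. Exchanging the closed walks $Y_1$ and $Y_2$ is thus a size-preserving bijection from the walks for which $\tau$ contains $\pi$ to those for which it contains $\pi'$.
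\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} in the remaining case]
Apply Lemma~\ref{le:typical} with $H_S=J^m$. By Proposition~\ref{pr:commute}, replacing any one of the $m$ factors $J$ in the first critical segment by $J'$ gives a Wilf-equivalent permutation. These permutations have distinct parse trees.
\end{proof}

\section{The number of Wilf classes in two examples}
\label{sec:examples}

\subsection{The separable permutations}

There are $s_n\asymp n^{-3/2}(3+2\sqrt2)^n$ separable permutations of size $n$.

\begin{theorem}
\label{th:separable}
Reversing the order of the children of any strong interval preserves Wilf-equivalence in $\Sep$. The number of Wilf classes satisfies
\[
2^{n-O(\sqrt n)}\leq w_n\leq O(4.42^n).
\]
\end{theorem}

\begin{proof}
Let $F_\sigma$ count the separable permutations avoiding $\sigma$, now including the empty one. Let $\sigma$ have summands $\sigma_1,\dots,\sigma_m$. Write $F_{ij}$ for the series of $\sigma_i\oplus\dots\oplus\sigma_j$. Let $I_{ij}$ count its sum-indecomposable avoiders, with $I_{i,i-1}=0$. Then
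\begin{equation}
\label{eq:separable}
\begin{aligned}
F_{ij}&=1+\sum_{l=i}^j(I_{il}-I_{i,l-1})F_{lj} &&(i\leq j),\\
I_{ij}&=x+(F_{ij}-1)^2/F_{ij} &&(i<j).
\end{aligned}
\end{equation}
The first equation classifies avoiders by how much of the pattern lies in their first summand, as in \cite{MV,AB}. For the second, the avoiders form a skew-closed class, and a sum-indecomposable separable permutation is a point or a skew sum.

These equations determine $F_\sigma$, coefficient by coefficient, from the sequence $F_{\sigma_1},\dots,F_{\sigma_m}$. Rotation through a half turn reverses this sequence and preserves $F_\sigma$. Complementation gives the same statements for skew sums. The first assertion follows by induction.

Hence $w_n$ is at most the number of plane trees with $n$ leaves and no unary vertices, taken up to reversal at each vertex. Their generating function satisfies
\[
A(x)=x+\frac12\left(\frac{A(x)^2}{1-A(x)}+\frac{(1+A(x))A(x^2)}{1-A(x^2)}\right).
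\]
Take $x=0.2265$. Ignoring reversals gives $A(y)\leq(1+y-\sqrt{1-6y+y^2})/4$, so $A(x^2)<0.0545$. If $A(x)$ is replaced by $0.417$, the right side is less than $0.417$. Induction on height gives $A(0.2265)\leq0.417$, which proves the upper bound.

For the lower bound, let $F$ count all of $\Sep$ and the empty permutation, so that $F^2-(3-x)F+2=0$. Put
\[
e_\sigma=1/F_\sigma-1/F=x^{|\sigma|}+\cdots,\qquad d=4/F-3+x=1+\cdots .
\]
If $\sigma$ has exactly two summands, or exactly two skew summands, $\sigma_1$ and $\sigma_2$, then \eqref{eq:separable} rearranges to
\[
e_\sigma\,(d+e_{\sigma_1}+e_{\sigma_2}+e_\sigma)=e_{\sigma_1}e_{\sigma_2}.
\]

Given a composition $(p_1,\dots,p_r)$ of $n-1$, let $\pi_0=1$. For odd $j$, let $\pi_j$ be the sum of $\pi_{j-1}$ and a decreasing permutation of size $p_j$. For even $j$, use the skew sum with an increasing one. Write $e_j=e_{\pi_j}$, and write $m_p$ for the series $e$ of a monotone permutation of size $p$. Then
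\[
e_r=e_0\prod_{j=1}^r\frac{m_{p_j}}{d+m_{p_j}}\;\prod_{j=1}^r\frac1{1+h_j},
\qquad h_j=\frac{e_{j-1}+e_j}{d+m_{p_j}} .
\]

Compare two rearrangements of the same parts. Suppose that they first differ at $j$, with $p_j<p_j'$, and let $s=|\pi_j|$. Necessarily $j<r$. Modulo $x^{s+1}$ we have $h_i\equiv h_i'$ for all $i\neq j+1$. At $i=j$ this is because the change of denominator contributes $-x^s$ and $e_j$ contributes $x^s$. On the other hand $h_{j+1}\equiv x^s$ and $h_{j+1}'\equiv0$. So the two patterns are inequivalent. There are $2^{n-2}$ compositions and $e^{O(\sqrt n)}$ partitions of $n-1$, and the lower bound follows.
\end{proof}

\subsection{A class without a collapse}

Some structural hypothesis is needed in Theorem~\ref{th:main}.

\begin{proposition}
There is a class of growth rate $3+2\sqrt2$ with $w_n\asymp c_n$.
\end{proposition}

\begin{proof}
The class $\Av(321)$ contains an infinite antichain \cite{AMR}. By Higman's lemma it contains one, $\mathcal U$, whose members are sum-indecomposable. As $\Sep$ has no infinite antichain \cite{AA}, we may assume that no member of $\mathcal U$ is separable. Start with the class of all $\sigma\oplus\nu$, where $\sigma$ is separable and $\nu$ avoids $321$ and every member of $\mathcal U$. Either part may be empty.

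List all pairs $\pi\neq\pi'$ of sum-indecomposable separable permutations that have equal size and contain $321$. For each pair in turn, choose $u\in\mathcal U$ whose size exceeds $|\pi|$ and every size used at earlier stages. Consider adding all $\sigma\oplus u$ with $\sigma\leq\pi$, including $u$ itself. This leaves a class. In size $|\pi|+|u|$ it adds only $\pi\oplus u$, which contains $\pi$ and avoids $\pi'$. Make the addition exactly when $\pi$ and $\pi'$ so far have equally many avoiders of that size.

In the final class all the listed permutations are inequivalent, so $w_n\geq s_n/2-4^n$. At most $2^n$ permutations of size $n$ were added. Hence, with $s_0=1$, we have $s_n\leq c_n\leq 2^n+\sum_j4^js_{n-j}=O(s_n)$.
\end{proof}

\section{Conclusions and open problems}
\label{sec:conclusion}

We have not decided whether exceptional classes must collapse. The hypothesis was used only once, to separate the two end conditions in Proposition~\ref{pr:commute}, and the difficulty there is real. For layered $y$ and $z$, the permutation $31524[1,1,1,y,1]$ contains $1\ominus(1\oplus z\oplus1)$ as soon as $y$ contains either $1\oplus z$ or $z\oplus1$. The number of such $y$ depends on how $z$ can overlap itself. The class generated by these inflations is therefore a natural candidate for a finitely based class of exponential growth with no collapse.

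It would also be interesting to know when the collapse in Theorem~\ref{th:main} is exponential. Proposition~\ref{pr:swap} acts only near the root of the pattern, while the moves of Theorem~\ref{th:separable} and of \cite{AB} can be made anywhere.

Finally, we do not classify Wilf-equivalence completely in any of these classes. We do not know whether reversals and complementation generate all Wilf-equivalences in $\Sep$, and we do not settle the corresponding conjecture of \cite{AB} for $\Av(231)$. The question from \cite{AJO} of whether $\Av(321)$ has a collapse also remains open, since that class has infinitely many simple permutations.

\begin{thebibliography}{99}

\bibitem{AA} M.~H. Albert and M.~D. Atkinson, Simple permutations and pattern restricted permutations, \emph{Discrete Math.} 300 (2005), 1--15.

\bibitem{AB} M. Albert and M. Bouvel, A general theory of Wilf-equivalence for Catalan structures, \emph{Electron. J. Combin.} 22(4) (2015), P4.45.

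\bibitem{AHP} M. Albert, C. Homberger and J. Pantone, Equipopularity classes in the separable permutations, \emph{Electron. J. Combin.} 22(2) (2015), P2.2.

\bibitem{AJO} M. Albert, V. Jel\'inek and M. Opler, Wilf collapse in permutation classes, arXiv:1909.13348.

\bibitem{AJO2} M. Albert, V. Jel\'inek and M. Opler, Two examples of Wilf-collapse, \emph{Discrete Math. Theor. Comput. Sci.} 22(2) (2021), \#9.

\bibitem{AL} M. Albert and J. Li, Wilf-collapse in permutation classes having two basis elements of size three, \emph{Australas. J. Combin.} 73(3) (2019), 440--455.

\bibitem{AMR} M.~D. Atkinson, M.~M. Murphy and N. Ru\v{s}kuc, Partially well-ordered closed sets of permutations, \emph{Order} 19 (2002), 101--113.

\bibitem{BBFGMP} F. Bassino, M. Bouvel, V. F\'eray, L. Gerin, M. Maazoun and A. Pierrot, Scaling limits of permutation classes with a finite specification: a dichotomy, \emph{Adv. Math.} 405 (2022), 108513.

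\bibitem{BHV} R. Brignall, S. Huczynska and V. Vatter, Simple permutations and algebraic generating functions, \emph{J. Combin. Theory Ser. A} 115 (2008), 423--441.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{MV} T. Mansour and A. Vainshtein, Restricted 132-avoiding permutations, \emph{Adv. in Appl. Math.} 26 (2001), 258--269.

\end{thebibliography}

\end{document}
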